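# Peri-abelian categories satisfy (UCE): a short proof via the diagonal

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gray and Van der Linden proved that every peri-abelian semi-abelian category satisfies the universal central extension condition. We give a short proof, by showing that the diagonal is normal in the kernel pair of the composite extension. The proof uses no internal actions and no ternary commutators. It needs only that the derived subobject of a normal subobject is normal, a hypothesis which we show to be strictly weaker than being peri-abelian.

## 1. Introduction

Let $\mathcal X$ be a semi-abelian category [10]. Write $X'=[X,X]$ for the kernel of the abelianisation $X\to\operatorname{ab}X$, and call $X$ *perfect* if $X'=X$. For a subobject $N\le X$, the object $N'$ is computed in $N$ and then regarded as a subobject of $X$. It is the Higgins commutator $[N,N]$.

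We consider three conditions on $\mathcal X$.

- **(UCE)**, from Casas and Van der Linden [4]. If $f\colon A\to B$ and $g\colon B\to C$ are central extensions and $B$ is perfect, then $gf$ is a central extension.
- **(PA)**, from Bourn [2]. The category is *peri-abelian*: the change-of-base functors $\mathrm{Pt}_Y(\mathcal X)\to\mathrm{Pt}_X(\mathcal X)$ commute with abelianisation, that is, they send abelianisation morphisms to abelianisation morphisms. Here $\mathrm{Pt}_X(\mathcal X)$ is the category of *points* over $X$, the split epimorphisms onto $X$ with a chosen section.
- **(WNH)**, from Gray and Van der Linden [9]. If $N\lhd X$, then $N'\lhd X$.

### Previous results

The main theorem of [9] (Theorem 3.12) states that (PA) implies (UCE). In particular, (WNH) together with the "Smith is Huq" condition (SH) implies (UCE). Some hypothesis is needed, since (UCE) fails for non-associative algebras [4].

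The proof in [9] is the only one I know at this level of generality. After characterising (PA) and (WNH), it runs through seven lemmas and a proposition. It shows that $A'$ is perfect and that the action monads $Y\flat(-)$ preserve perfect objects. It deduces that actions lift in at most one way along composites of central extensions with perfect domain. It then compares two liftings of a split extension, and concludes with the join formula for Higgins commutators, which involves a ternary commutator.

Under the stronger hypothesis of algebraic coherence, the classical argument for groups is also available. The Three Subobjects Lemma of Cigoli, Gray and Van der Linden [6, Section 7] gives $[K,A']\le[A,[K,A]]$ for $K\lhd A$; see also [7, Section 2]. That route puts the work into the Three Subobjects Lemma, and does not give the theorem under (PA) alone.

### What is new

**Theorem.** *In every semi-abelian category,*
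$$\mathrm{(PA)}\ \Longrightarrow\ \mathrm{(WNH)}\ \Longrightarrow\ \mathrm{(UCE)}.$$

The first implication is part of [9, Proposition 2.5], and we reprove it directly in a few lines. The second implication and its proof are new. We apply (WNH) once, to the kernel pair of $f$ viewed as a normal subobject of the kernel pair of $gf$. This replaces all the steps of [9] listed above, and no result of [9] is assumed.

The theorem contains the main theorem of [9] and removes (SH) from its second assertion. Section 4, which is not needed for the proof, shows that the gain in generality is strict.

## 2. Conventions and standard facts

Morphisms $u\colon U\to X$ and $v\colon V\to X$ *commute* if there is a *cooperator* $\varphi\colon U\times V\to X$ with $\varphi\langle1,0\rangle=u$ and $\varphi\langle0,1\rangle=v$. An object $X$ is *abelian* if $1_X$ commutes with itself.

We use the following textbook facts, valid in every semi-abelian category [1, 10].

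- **(F1)** Inverse images of normal subobjects are normal. So are their direct images along regular epimorphisms, in particular along split epimorphisms.
- **(F2)** Every regular epimorphism is the cokernel of its kernel. A morphism of points over $X$ which induces an isomorphism on kernels is an isomorphism (the split short five lemma). The injections $U\to U\times V\leftarrow V$ are jointly epimorphic.
- **(F3)** Two normal subobjects with zero intersection commute.
- **(F4)** The abelian objects form a reflective subcategory closed under finite products, subobjects and regular quotients. Thus $X'$ is the least normal subobject of $X$ with abelian quotient, and every morphism $X\to Y$ maps $X'$ into $Y'$.

A *central extension* is a regular epimorphism $h\colon X\to Y$ whose kernel $k\colon K\to X$ commutes with $1_X$. This agrees with the definition by Smith centrality of the kernel pair [8, Proposition 2.2]. The cooperator $\varphi\colon K\times X\to X$ is split by $\langle 0,1\rangle$ and satisfies
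$$h\varphi=h\pi_2, \tag{1}$$
since the two sides agree on both injections. By (1), $\varphi$ restricts to a morphism $K\times K\to K$, so $K$ is abelian.

For any morphism $h\colon X\to Y$ with kernel $k\colon K\to X$, we write $\operatorname{Eq}(h)\le X\times X$ for its kernel pair, with projections $p_1,p_2$ and diagonal $\Delta\colon X\to\operatorname{Eq}(h)$. The triple $(\operatorname{Eq}(h),p_2,\Delta)$ is a point over $X$. Its kernel is $\langle k,0\rangle$, which we also denote by $K\times0$.

## 3. The proof

The first lemma is the well-known description of central extensions by their kernel pairs (compare [1, 3]). We include its proof.

**Lemma 1.** *A regular epimorphism $h\colon X\to Y$ is central if and only if $\Delta(X)\lhd\operatorname{Eq}(h)$. In that case $\operatorname{Eq}(h)'=\Delta(X')$.*

*Proof.* Let $k\colon K\to X$ be the kernel of $h$. Suppose that $\Delta(X)$ is normal. It has zero intersection with $K\times0=\operatorname{Ker}p_2$, so the two commute by (F3). Composing their cooperator with $p_1$ shows that $k$ commutes with $1_X$.

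Conversely, let $\varphi$ be a cooperator of $k$ and $1_X$. By (1) we have a morphism of points over $X$,
$$\langle\varphi,\pi_2\rangle\colon K\times X\longrightarrow\operatorname{Eq}(h).$$
It induces the identity on the kernel $K$, so it is an isomorphism by (F2). It carries the normal subobject $0\times X$ to $\Delta(X)$, which is therefore normal.

It also carries $0\times X'$ to $\Delta(X')$, so it remains to see that $(K\times X)'=0\times X'$. Both inclusions follow from (F4): the quotient $K\times(X/X')$ is abelian, and $\langle0,1\rangle$ maps $X'$ into $(K\times X)'$. ∎

**Lemma 2.** (PA) *implies* (WNH).

*Proof.* Let $N\lhd X$, and let $E$ be the kernel pair of $X\to X/N$. Let $\eta$ be the abelianisation morphism of the point $(E,p_2,\Delta)$, whose kernel is $N\times0$.

Since $p_2$ factors through $\eta$, the kernel of $\eta$ in $\mathcal X$ lies in $N\times0$. By (PA) for the change of base along $0\to X$, the morphism induced by $\eta$ on the kernels of the two points is the abelianisation of $N\times 0$. Hence $\operatorname{Ker}\eta=N'\times0$. The image of this normal subobject along the split epimorphism $p_1\colon E\to X$ is $N'$. So $N'\lhd X$ by (F1). ∎

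Passing from a normal subobject to a point by way of the kernel pair, as in this proof, is a standard device; see for instance [5, Section 2].

**Proof that (WNH) implies (UCE).** Let $f\colon A\to B$ and $g\colon B\to C$ be central extensions, with $B$ perfect. Let $Z=\operatorname{Ker}f$, with cooperator $\varphi\colon Z\times A\to A$, and put
$$S=\operatorname{Eq}(f)\ \le\ R=\operatorname{Eq}(gf).$$
The composite $gf$ is a regular epimorphism, so by Lemma 1 it suffices to show that $\Delta(A)\lhd R$.

*Step 1: $\Delta(A')\lhd R$.* Since $g$ is central, $\Delta(B)\lhd\operatorname{Eq}(g)$ by Lemma 1. The inverse image of $\Delta(B)$ along $f\times f\colon R\to\operatorname{Eq}(g)$ is $S$. Hence $S\lhd R$, and (WNH) gives $S'\lhd R$. Since $f$ is central, $S'=\Delta(A')$ by Lemma 1.

*Step 2: $\varphi(Z\times A')=A$.* The subobject $L=\varphi(Z\times A')$ is normal in $A$ by (F1), and it contains both $A'$ and $Z$. So $A/L$ is abelian and is a regular quotient of the perfect object $A/Z\cong B$. Hence $A/L=0$, that is, $L=A$.

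*Step 3: $\Delta(A)\lhd R$.* In terms of generalised elements, define
$$\psi\colon Z\times R\longrightarrow R,\qquad \psi\bigl(z,(a,b)\bigr)=\bigl(\varphi(z,a),\varphi(z,b)\bigr).$$
This lands in $R$ because $f\varphi=f\pi_2$. It is split by $\langle0,1_R\rangle$, and it satisfies $\psi\circ(1_Z\times\Delta)=\Delta\circ\varphi$. By Step 1, $Z\times\Delta(A')$ is normal in $Z\times R$. By Step 2, its image is
$$\psi\bigl(Z\times\Delta(A')\bigr)=\Delta\bigl(\varphi(Z\times A')\bigr)=\Delta(A).$$
So $\Delta(A)\lhd R$ by (F1). ∎

Together with Lemma 2, this proves the theorem. Step 2 is the classical observation that a central extension of a perfect group is generated by its kernel and its derived subgroup; see [11, §5] and [9, Lemma 3.3].

The proof uses (WNH) only for the single inclusion $S\lhd R$, and that instance is also necessary.

**Corollary.** *In any semi-abelian category, let $f\colon A\to B$ and $g\colon B\to C$ be central extensions with $B$ perfect. Then $gf$ is central if and only if $\operatorname{Eq}(f)'\lhd\operatorname{Eq}(gf)$.*

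*Proof.* Sufficiency is the proof just given. If $gf$ is central, then Lemma 1 applied to $f$ and to $gf$ gives $\operatorname{Eq}(f)'=\Delta(A')=\operatorname{Eq}(gf)'$, which is normal in $\operatorname{Eq}(gf)$. ∎

## 4. (WNH) is strictly weaker than (PA)

Let $\mathcal T$ be the variety of abelian groups with a symmetric ternary operation $t$, additive in each variable, such that
$$t(t(a,b,c),u,v)=t(t(a,u,v),b,c). \tag{2}$$
It is a variety of $\Omega$-groups, hence semi-abelian. Cigoli, Gray and Van der Linden [5, Section 5] used it to show that normality of Higgins commutators does not imply (SH). The first assertion below is a special case of their result.

**Proposition.** *The variety $\mathcal T$ satisfies* (WNH), *and hence* (UCE), *but is not peri-abelian.*

*Proof.* The normal subobjects of $X$ are the subgroups $N$ with $t(N,X,X)\subseteq N$. An object is abelian exactly when $t=0$ on it. Indeed, if $t=0$ then addition is a cooperator of the identity with itself. Conversely, such a cooperator sends $t((a,0),(0,b),(0,c))=(0,0)$ to $t(a,b,c)$, which must therefore vanish.

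Consequently $N'$ is the subgroup generated by $t(N,N,N)$. By (2), it is normal in $X$ whenever $N$ is. This proves (WNH).

Now equip the rings $X=\mathbb Z[x]/(x^3)$ and $\mathbb Z$ with $t(a,b,c)=abc$. Evaluation at $0$ and the inclusion of constants make $X$ a point over $\mathbb Z$. Its kernel $N=(x)$ is abelian, because $x^3=0$. Let $\eta\colon X\to M$ be the abelianisation of this point. If (PA) held, $\eta$ would be injective on $N$.

Let $m\colon M\times_{\mathbb Z}M\to M$ be the addition of the abelian point $M$, and put $u=\eta(x)$ and $e=\eta(1)$. The unit laws give $m(u,0)=m(0,u)=u$ and $m(e,e)=e$. Since $m$ preserves $t$,
$$\eta(x^2)=t(u,u,e)=m\bigl(t((u,0),(0,u),(e,e))\bigr)=m(0,0)=0.$$
But $x^2$ is a non-zero element of $N$. So (PA) fails. ∎

## References

1. F. Borceux and D. Bourn, *Mal'cev, Protomodular, Homological and Semi-Abelian Categories*, Mathematics and Its Applications 566, Kluwer, 2004.
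2. D. Bourn, *The cohomological comparison arising from the associated abelian object*, arXiv:1001.0905.
3. D. Bourn and M. Gran, *Central extensions in semi-abelian categories*, J. Pure Appl. Algebra 175 (2002), 31–44.
4. J. M. Casas and T. Van der Linden, *Universal central extensions in semi-abelian categories*, Appl. Categ. Structures 22 (2014), 253–268.
5. A. S. Cigoli, J. R. A. Gray and T. Van der Linden, *On the normality of Higgins commutators*, J. Pure Appl. Algebra 219 (2015); arXiv:1312.5474.
6. A. S. Cigoli, J. R. A. Gray and T. Van der Linden, *Algebraically coherent categories*, Theory Appl. Categ. 30 (2015), 1864–1905.
7. M. Gran, J. R. A. Gray and V. Volpe, *A characterization of central extensions relative to n-nilpotent objects*, arXiv:2610.17389.
8. M. Gran and T. Van der Linden, *On the second cohomology group in semi-abelian categories*, J. Pure Appl. Algebra 212 (2008), 636–651.
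9. J. R. A. Gray and T. Van der Linden, *Peri-abelian categories and the universal central extension condition*, J. Pure Appl. Algebra 219 (2015); arXiv:1404.3067.
10. G. Janelidze, L. Márki and W. Tholen, *Semi-abelian categories*, J. Pure Appl. Algebra 168 (2002), 367–386.
11. J. Milnor, *Introduction to Algebraic K-Theory*, Annals of Mathematics Studies 72, Princeton University Press, 1971.
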